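\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\rls}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prox}{\mathrm{prox}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title[Optimal continuity of proximal mappings]{On the optimal modulus of continuity of proximal mappings in uniformly convex Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ba\v{c}\'ak and Kohlenbach proved that proximal mappings with Young functions on uniformly convex Banach spaces are uniformly continuous on bounded sets. We determine, up to constants, the best modulus of continuity that can be given in terms of the Young function and of the moduli of convexity and smoothness of the norm. No differentiability is assumed. We then show that the best H\"older exponent attainable by renorming a superreflexive space is, as a supremum, exactly the ratio of its martingale type to its martingale cotype. The obstruction is present for every equivalent strictly convex norm and at every small scale, and it is realized by the metric projection onto a single convex set.
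\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real uniformly convex Banach space and $f\colon X\to(-\infty,\infty]$ a proper convex lower semicontinuous function. By a \emph{Young function} we mean a continuous strictly convex $\Phi\colon[0,\infty)\to[0,\infty)$ for which $\Phi(t)/t$ tends to $0$ as $t\to0$ and to $\infty$ as $t\to\infty.$ Its right derivative is denoted by $\phi.$ Ba\v{c}\'ak and Kohlenbach \cite{bk} associate with these data, and with $\lam>0,$ the proximal mapping
\begin{equation}\label{eq:prox}
\prox^\Phi_{\lam,f}(x):=\argmin_{y\in X}\Big[f(y)+\frac1{\phi(\lam)}\Phi(\|x-y\|)\Big],\qquad x\in X.
\end{equation}
For a Hilbert space and $\Phi(t)=t^2/2$ this is Moreau's mapping \cite{moreau}, which is nonexpansive. For the indicator function of a closed convex set $C$ it is the metric projection $P_C,$ whatever $\Phi$ is. The main result of \cite{bk} (Lemma 3.9 and Theorem 3.10 there) reads as follows.

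\begin{thm}[Ba\v{c}\'ak, Kohlenbach]\label{thm:bk}
Given $f$ and a bounded set $S\subset X,$ there is $R>0$ such that $P:=\prox^\Phi_{\lam,f}$ satisfies $\|x-Px\|\le R$ for all $x\in S$ and $\lam\in(0,1].$ If $\delta_R$ is a modulus of uniform convexity of the function $\Phi\circ\|\cdot\|$ on the ball $B(0,R),$ then for $x,y\in S$ and $\eps>0,$
\[
\|x-y\|<\delta_{\rm BK}(\eps):=\min\Big\{\frac\eps2,\frac2{\phi(R)}\delta_R\Big(\frac\eps2\Big)\Big\}\quad\Longrightarrow\quad\|Px-Py\|<\eps.
\]
\end{thm}

If the modulus of convexity $\delta_X$ is of power type $p$ and $\Phi(t)=t^p/p,$ this gives the H\"older exponent $1/p.$ As noted in \cite{bk}, Kecis and Thibault \cite{kt} obtain the same exponent for a class of nonconvex functions when the norm is also smooth.

More is known about metric projections. Bj\"ornest{\aa}l \cite{bjornestal} bounded the modulus of continuity of the projection onto a subspace by an expression of the form $\delta_X^{-1}\circ\rho_X,$ where $\rho_X$ is the modulus of smoothness. If $\rho_X$ is of power type $q,$ this means the exponent $q/p.$ Estimates in terms of both moduli were given by Marinov \cite{marinov} for $\eps$-projections onto convex sets, where they are unimprovable in the class of all normed spaces. Sharp estimates for projections onto convex and weakly convex sets are due to G.~E.~Ivanov \cite{ivanov}; see also Penot \cite{penot}.

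The present paper has two main results. The first one, Theorem~\ref{thm:main}, is the sharp form of Theorem~\ref{thm:bk}. To describe it, suppose for simplicity that $\phi$ is continuous, and put
\[
a:=\max\{\|x-Px\|,\|y-Py\|\},\qquad \kappa_a(\tau):=\tau\Big(1-\frac{\phi((1-\tau)a)}{\phi(a)}\Big).
\]
For $0<\tau\le\eps\le1$ we prove that $\|x-y\|\le a\tau$ implies $\|Px-Py\|\le6a\eps,$ provided that
\[
\rho_X(\tau)\le\delta_X(\eps),\qquad\kappa_a(\tau)\le\delta_X(\eps),\qquad\rho_X(\tau)\le\kappa_a(\eps).
\]
If any of the three inequalities fails, then so does the implication, with other absolute constants, in $X\oplus_2X.$ The first inequality is the one familiar from metric projections, and the other two describe the influence of $\Phi$ completely. Up to absolute constants the resulting modulus is never worse than $\delta_{\rm BK}.$ It gives the exponent $q/p$ for every power $\Phi(t)=t^s/s,$ $s>1,$ and also for functions such as $e^t-t-1.$ Even for nonsmooth norms it gives H\"older estimates where Theorem~\ref{thm:bk} gives none; see Remark~\ref{rem:compare}.

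Sharpness within a class of spaces leaves open whether a well-chosen norm on a given space can do better. The moduli $\delta_X$ and $\rho_X$ record the flattest and the most curved parts of the sphere, and one might hope to keep these parts away from each other. Our second result, Theorem~\ref{thm:lower}, sets the limit to this. Let $q_X$ and $p_X$ be the best power types of smoothness and of convexity over all equivalent norms on a superreflexive space $X.$ For \emph{every} equivalent strictly convex norm we construct a closed convex set $C$ such that the modulus of continuity of $P_C$ on $B(0,2)$ is at least
\[
10^{-7}\,t^{q_X/p_X}\qquad\text{for all small }t>0.
\]
Together with the first result and a recent renorming theorem of Fang, Hu, Bao and Liu \cite{fhbl}, this identifies $q_X/p_X$ as the supremum of the H\"older exponents over all renormings. For instance, the usual norm of $L_r[0,1]$ has exponent $\min\{r/2,2/r\},$ and no equivalent norm has a larger one. As far as we know, this lower bound is new for metric projections as well. It may be viewed as a H\"older counterpart of the classical fact that a reflexive space with Lipschitz metric projections onto all its subspaces is isomorphic to a Hilbert space \cite{lind64,lt71}. The proof averages the norm along a martingale in order to find one point at which the sphere is flat in one direction and curved in another. The martingale comes from a submultiplicativity argument in the manner of Pisier \cite{pisier}.

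Let us also point to some neighbouring work. H\"older estimates for the resolvent $(J+\lam A)^{-1}J,$ which differs from \eqref{eq:prox} outside Hilbert spaces, are proved in \cite{hpt}. Sipo\c{s} \cite{sipos} extended the bound on $\|x-Px\|$ in Theorem~\ref{thm:bk}, for quadratic $\Phi,$ to uniformly convex hyperbolic spaces.

\section{Preliminaries on moduli and norming functionals}

All spaces are real and nonzero. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere, and $\hat u:=u/\|u\|.$ For a function $F$ let
\[
\Delta_F(w,e):=F(w+e)+F(w-e)-2F(w),
\]
and let $\Delta:=\Delta_{\|\cdot\|}.$ The moduli of convexity and smoothness are
\begin{align*}
\delta_X(\eps)&:=\inf\big\{1-\tfrac12\|x+y\|\colon x,y\in B_X,\ \|x-y\|\ge\eps\big\},\\
\rho_X(\tau)&:=\sup\big\{\tfrac12\Delta(w,g)\colon w\in S_X,\ \|g\|\le\tau\big\}.
\end{align*}
Always $\rho_X(\tau)\le\tau.$ We take three facts from \cite[Section 1.e]{lt}. The quotient $\delta_X(\eps)/\eps$ is nondecreasing. If $\dim X\ge2,$ then $\delta_X(\eps)\le1-\sqrt{1-\eps^2/4},$ which is less than $\eps/7$ for $\eps\in(0,1].$ Finally, the moduli of $L_2(X),$ and hence those of $X\oplus_2X,$ are equivalent to the moduli of $X.$

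A norm is \emph{$p$-convex} ($p\ge2$) if $\delta_X(\eps)\ge A\eps^p$ for some $A>0,$ and \emph{$q$-smooth} ($1\le q\le2$) if $\rho_X(\tau)\le B\tau^q$ for some $B.$ Let $p_X$ be the infimum of those $p$ for which $X$ has an equivalent $p$-convex norm, and $q_X$ the supremum of those $q$ for which it has an equivalent $q$-smooth norm. By Pisier \cite{pisier}, these are the martingale cotype and type indices of $X,$ and $1<q_X\le2\le p_X<\infty$ if $X$ is superreflexive. The duality of the two moduli gives $1/q_X+1/p_{X^*}=1.$ If $H$ is a nonzero closed hyperplane, then $X$ embeds isomorphically into $H\oplus_2H.$ Hence nonzero closed subspaces of finite codimension have the same indices as $X.$

Denote by $N(u):=\{u^*\in S_{X^*}\colon\ip{u^*}{u}=\|u\|\}$ the set of norming functionals of $u.$ For $u,v\ne0,$ $u^*\in N(u)$ and $v^*\in N(v)$ we have $\ip{u^*-v^*}{u-v}=\|u\|(1-\ip{v^*}{\hat u})+\|v\|(1-\ip{u^*}{\hat v}),$ and therefore
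\begin{equation}\label{eq:mon}
\ip{u^*-v^*}{u-v}\ge\min\{\|u\|,\|v\|\}\,\ip{u^*-v^*}{\hat u-\hat v}\ge0.
\end{equation}
Evaluating $w_\pm^*\in N(w\pm e)$ at $w$ and at $w\pm2e$ shows that
\begin{equation}\label{eq:second}
\Delta(w,e)\le\ip{w_+^*-w_-^*}{e}\le\Delta(w,2e).
\end{equation}
For unit vectors $u,v$ of any normed space and $\theta\in[0,1],$ the triangle inequality gives $\|u-\theta v\|\ge1-\theta$ and $\|u-v\|\le\|u-\theta v\|+1-\theta.$ Thus
\begin{equation}\label{eq:theta}
\|u-\theta v\|\ge\max\big\{1-\theta,\tfrac12\|u-v\|\big\}.
\end{equation}

A \emph{martingale} $M=(M_j)_{j=0}^n$ will always be defined on a finite probability space and start at $M_0=0.$ Its increments are $d_j:=M_j-M_{j-1}.$

\section{Results}

Until further notice $X$ is uniformly convex and $\Phi$ is a Young function. Let $\phi_-$ be the left derivative of $\Phi,$ with $\phi_-(0):=0,$ and put $I(t):=[\phi_-(t),\phi(t)].$ We begin with the optimality condition \cite[Lemma 3.8]{bk}, in a form which allows $\phi$ to have jumps.

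\begin{lem}\label{lem:char}
We have $\bar x=\prox^\Phi_{\lam,f}(x)$ if and only if $su^*\in\phi(\lam)\partial f(\bar x)$ for some $s\in I(\|x-\bar x\|)$ and $u^*\in N(x-\bar x).$
\end{lem}
\begin{proof}
Let $u:=x-\bar x.$ By the sum rule, $\bar x$ is the minimizer in \eqref{eq:prox} if and only if $\phi(\lam)\partial f(\bar x)$ contains a subgradient $\xi$ of $\Phi\circ\|\cdot\|$ at $u.$ Such subgradients are characterized by $\Phi(\|u\|)+\Phi^*(\|\xi\|)=\ip\xi u,$ where $\Phi^*$ is the conjugate function. By Young's inequality this means that $\ip\xi u=\|\xi\|\|u\|$ and $\|\xi\|\in I(\|u\|).$
\end{proof}

For $a,t>0$ let $\omega_{X,\Phi}(a,t)$ be the supremum of $\|Px-Py\|$ over all mappings $P=\prox^\Phi_{\lam,f}$ and all $x,y\in X$ with
\[
\|x-y\|\le t,\qquad\max\{\|x-Px\|,\|y-Py\|\}=a.
\]
It makes no difference whether $\lam$ is fixed or not, because the factor $\phi(\lam)$ can be absorbed into $f.$ For $u\in S_X,$ $u^*\in N(u)$ and $f:=\phi(a)u^*/\phi(\lam),$ Lemma~\ref{lem:char} gives $Px=x-au.$ Hence
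\begin{equation}\label{eq:trivial}
\omega_{X,\Phi}(a,t)\ge t.
\end{equation}
Better lower bounds come from the maximum of two linear functionals.

\begin{lem}\label{lem:real}
Let $u,v\in S_X,$ $u^*\in N(u),$ $v^*\in N(v),$ $d\in[0,1],$ $s\in I(a)$ and $s'\in I((1-d)a),$ with $\theta:=s'/s\le1.$ If $t>0$ and
\[
(1-\theta)d+\ip{u^*-v^*}{u-v}\le t\max\big\{1-\theta,\tfrac12\|u^*-v^*\|\big\},
\]
then $\omega_{X,\Phi}(a,at)\ge\frac a2\max\{d,\frac12\|u-v\|\}.$
\end{lem}
\begin{proof}
Put $z:=u-(1-d)v$ and $\zeta:=u^*-\theta v^*.$ By the hypothesis and \eqref{eq:theta}, the number
\[
\ip\zeta z=(1-\theta)d+(1-d)(1-\ip{u^*}v)+\theta(1-\ip{v^*}u)
\]
lies in $[0,t\|\zeta\|].$ Since $X$ is reflexive, there is $h$ with $\|h\|\le t$ and $\ip\zeta{z-h}=0.$ Let $f:=\max\{su^*,s'v^*\}/\phi(\lam).$ The functionals $su^*$ and $s'v^*$ agree at $0$ and at $a(z-h),$ so both are subgradients of $\phi(\lam)f$ at these points. Lemma~\ref{lem:char} gives $P(au)=0$ and $P(au-ah)=a(z-h).$ Thus $\omega_{X,\Phi}(a,at)\ge a(\|z\|-t).$ Averaging with \eqref{eq:trivial} we get $\omega_{X,\Phi}(a,at)\ge a\|z\|/2,$ and \eqref{eq:theta} concludes the proof.
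\end{proof}

The Young function will enter through the quantities
\[
\kappa_a^-(\eps):=\eps\Big(1-\frac{\phi((1-\eps)a)}{\phi_-(a)}\Big),\qquad
\kappa_a^+(\tau):=\tau\Big(1-\frac{\phi_-((1-\tau)a)}{\phi(a)}\Big),
\]
defined on $(0,1].$ They satisfy $0<\kappa_a^-(\tau)\le\kappa_a^+(\tau)\le\tau,$ and they coincide when $\phi$ is continuous. Here is our first main result.

\begin{thm}\label{thm:main}
Let $X$ be uniformly convex, $\Phi$ a Young function, $a>0$ and $0<\tau\le\eps\le1.$ Consider the inequalities
\begin{equation}\label{eq:three}
\rho_X(\tau)\le\delta_X(\eps),\qquad\kappa_a^+(\tau)\le\delta_X(\eps),\qquad\rho_X(\tau)\le\kappa_a^-(\eps).
\end{equation}
\begin{enumerate}
\item[(i)] If all of them hold, then $\omega_{X,\Phi}(a,a\tau)\le6a\eps.$
\item[(ii)] If one of them fails and $\dim X\ge2,$ then $\omega_{X\oplus_2X,\Phi}(a,15a\tau)\ge a\eps/30.$ When the second or the third one fails, the same bound holds in $X$ itself.
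\end{enumerate}
\end{thm}
\begin{proof}
(i) Let $P,x,y$ be as in the definition of $\omega_{X,\Phi}(a,a\tau),$ and put
\[
u:=\frac{x-Px}a,\qquad v:=\frac{y-Py}a,\qquad h:=\frac{x-y}a,
\]
so that $Px-Py=a(h-u+v).$ Lemma~\ref{lem:char} provides subgradients $su^*$ and $s'v^*$ of $\phi(\lam)f$ at $Px$ and $Py,$ with $u^*\in N(u)$ and $v^*\in N(v).$ After interchanging $x$ and $y$ if necessary, we have $\|u\|=1,$ $\|v\|=1-d$ with $d\in[0,1],$ and $\theta:=s'/s\le1.$ The monotonicity of $\partial f$ gives
\[
0\le\ip{u^*-\theta v^*}{h-u+v}=\ip{u^*}h-1+\ip{u^*}v+\theta\ip{v^*}{u-h}-\theta(1-d).
\]
Moreover,
\[
\ip{v^*}{u-h}\le\|u-h\|\le2+2\rho_X(\tau)-\|u+h\|\le1+2\rho_X(\tau)-\ip{u^*}h.
\]
Let $\beta:=\|v\|-\ip{u^*}v\ge0.$ The last two displays and $\ip{u^*}h\le\tau$ yield
\begin{equation}\label{eq:key}
\beta+(1-\theta)(d-\tau)\le2\rho_X(\tau).
\end{equation}

If $d>3\eps,$ then $1-\theta\ge\kappa_a^-(\eps)/\eps$ and $d-\tau>2\eps.$ The left-hand side of \eqref{eq:key} then exceeds $2\kappa_a^-(\eps),$ contrary to \eqref{eq:three}. Hence $d\le3\eps.$

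Next, $(1-\theta)(\tau-d)\le\kappa_a^+(\tau).$ This is clear for $d>\tau,$ and for $d\le\tau$ it follows from $1-\theta\le\kappa_a^+(\tau)/\tau.$ So \eqref{eq:key} and \eqref{eq:three} give $\beta\le3\delta_X(\eps).$ The vector $w:=v+du$ belongs to $B_X$ and satisfies $\ip{u^*}w=1-\beta.$ Therefore
\[
\delta_X(\|u-w\|)\le1-\tfrac12\|u+w\|\le\tfrac12\beta\le\tfrac32\delta_X(\eps).
\]
As $\delta_X(\eps)/\eps$ is positive and nondecreasing, $\|u-w\|\le\frac32\eps.$ We conclude that
\[
\|Px-Py\|\le a(\tau+\|u-w\|+d)\le6a\eps.
\]

(ii) In view of \eqref{eq:trivial} we may assume $\tau\le\frac12.$ We first construct two pairs $u_i,v_i\in S_X$ with norming functionals $u_i^*,v_i^*,$ and we write $D_i:=\ip{u_i^*-v_i^*}{u_i-v_i}.$

Given $\gamma>\delta_X(\eps),$ the first pair can be chosen so that
\begin{equation}\label{eq:flatpair}
D_1\le6\gamma,\qquad\|u_1-v_1\|\ge\eps/5.
\end{equation}
Indeed, we may decrease $\gamma$ so that $\gamma\le\eps/7.$ Take $w,b$ with $w\pm2b\in B_X,$ $\|b\|\ge\eps/4$ and $\|w\|>1-\gamma,$ and let $u_1,v_1$ be the normalizations of $w\pm b.$ We have $1-2\gamma\le\|w\pm b\|\le1.$ By \eqref{eq:mon} and \eqref{eq:second}, $(1-2\gamma)D_1\le2\Delta(w,2b)\le4\gamma.$ Also $\eps/2\le\|2b\|\le\|u_1-v_1\|+2\gamma.$ This proves \eqref{eq:flatpair}.

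For the second pair take $w\in S_X$ and $\|g\|\le\tau$ with $\Delta(w,g)\ge\rho_X(\tau),$ and let $u_2,v_2$ be the normalizations of $w\pm g.$ With $\Theta:=\|u_2^*-v_2^*\|,$ inequalities \eqref{eq:second} and \eqref{eq:mon} give
\begin{equation}\label{eq:curvedpair}
\rho_X(\tau)\le\tau\Theta,\qquad D_2\le4\tau\Theta.
\end{equation}
We now apply Lemma~\ref{lem:real} with $t:=15\tau.$

Case 1: $\kappa_a^+(\tau)>\delta_X(\eps).$ Use the first pair with $\gamma:=\kappa_a^+(\tau),$ and let $d:=\tau,$ $s:=\phi(a),$ $s':=\phi_-((1-\tau)a).$ Then $(1-\theta)d+D_1\le7\gamma=7\tau(1-\theta),$ and the lemma gives the lower bound $a\eps/20.$

Case 2: $\rho_X(\tau)>\kappa_a^-(\eps).$ Use the second pair, and let $d:=\eps,$ $s:=\phi_-(a),$ $s':=\phi((1-\eps)a).$ Then $(1-\theta)d+D_2=\kappa_a^-(\eps)+D_2\le5\tau\Theta,$ and the lower bound is $a\eps/2.$

In both cases the same data can be used in $X$ and in $X\oplus_2X.$

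Case 3: $\rho_X(\tau)>\delta_X(\eps).$ Take $\gamma:=\rho_X(\tau),$ $d:=0$ and $s=s'.$ In $X\oplus_2X$ put $u:=(u_1,u_2)/\sqrt2,$ and define $v,u^*,v^*$ in the same way. By \eqref{eq:flatpair} and \eqref{eq:curvedpair},
\[
\ip{u^*-v^*}{u-v}=\tfrac12(D_1+D_2)\le5\tau\Theta,\qquad\tfrac12\|u^*-v^*\|\ge\frac\Theta3,\qquad\|u-v\|\ge\frac{\eps}{5\sqrt2}.
\]
The lemma gives the lower bound $a\eps/(20\sqrt2)\ge a\eps/30.$
\end{proof}

To apply (i) it is enough to know lower bounds for $\delta_X,\kappa_a^-$ and upper bounds for $\rho_X,\kappa_a^+,$ so nonoptimal moduli can be used as in \cite{bk}. The trivial bounds $\rho_X(\tau),\kappa_a^+(\tau)\le\tau$ already lead to an improvement of Theorem~\ref{thm:bk}. In the next two corollaries $P:=\prox^\Phi_{\lam,f},$ and $x,y$ satisfy $\|x-Px\|,\|y-Py\|\le R.$ On a bounded set, Theorem~\ref{thm:bk} supplies one such $R$ for all $\lam\in(0,1].$

\begin{cor}\label{cor:nonsmooth}
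For $\eps\in(0,R]$ the number
\[
\delta(\eps):=\min\Big\{R\,\delta_X\Big(\frac\eps R\Big),\ \eps\min_{\eps\le a\le R}\Big(1-\frac{\phi(a-\eps)}{\phi_-(a)}\Big)\Big\}
\]
is positive, and $\|x-y\|\le\delta(\eps)$ implies $\|Px-Py\|\le6\eps.$
\end{cor}
\begin{proof}
The function under the inner minimum is positive and lower semicontinuous, so $0<\delta(\eps)\le\eps.$ Let $a:=\max\{\|x-Px\|,\|y-Py\|\}.$ If $a<\eps,$ then $\|Px-Py\|\le2a+\|x-y\|\le3\eps.$ Otherwise $\tau:=\delta(\eps)/a$ satisfies $\tau\le\kappa_a^-(\eps/a)$ and $\tau\le\frac Ra\delta_X(\eps/R)\le\delta_X(\eps/a).$ Thus Theorem~\ref{thm:main}(i) applies with $\eps/a$ in place of $\eps.$
\end{proof}

\begin{cor}\label{cor:hoelder}
Assume $\delta_X(\eps)\ge A\eps^p$ and $\rho_X(\tau)\le B\tau^q,$ where $1\le q\le2\le p.$ Assume also that for some $0<\mu\le1\le\nu,$
\begin{equation}\label{eq:indices}
\phi(t)/t^\mu\text{ is nondecreasing and }\phi(t)/t^\nu\text{ is nonincreasing on }(0,R].
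\end{equation}
Then, with $K:=\max\{B,\nu\}/\min\{A,\mu\},$
\[
\|Px-Py\|\le\max\big\{3\|x-y\|,\ 6K^{1/p}R^{1-q/p}\|x-y\|^{q/p}\big\}.
\]
For $q=1$ the second condition in \eqref{eq:indices} can be dropped, and one can take $B=\nu=1.$
\end{cor}
\begin{proof}
Let $a$ be as in the previous proof. Since $\|Px-Py\|\le2a+\|x-y\|,$ we may assume that $0<\|x-y\|<a.$ Put $\tau:=\|x-y\|/a$ and $\eps:=(K\tau^q)^{1/p}\ge\tau.$ It suffices to show $\|Px-Py\|\le6a\eps,$ which is clear if $\eps>1.$ If $\eps\le1,$ then \eqref{eq:indices} and Bernoulli's inequality give
\[
\kappa_a^-(\eps)\ge\eps\big(1-(1-\eps)^\mu\big)\ge\mu\eps^p,\qquad\kappa_a^+(\tau)\le\tau\big(1-(1-\tau)^\nu\big)\le\nu\tau^q.
\]
For $q=1$ use $\kappa_a^+(\tau)\le\tau$ instead. Hence \eqref{eq:three} holds and Theorem~\ref{thm:main}(i) applies.
\end{proof}

The functions $t^s/s$ with $s>1,$ $e^t-t-1$ and $\cosh t-1$ satisfy \eqref{eq:indices} for every $R,$ since for them $t\phi'(t)/\phi(t)$ lies between two positive constants on $(0,R].$

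\begin{rem}\label{rem:compare}
In Theorem~\ref{thm:bk}, $\delta_R(\eps)$ is a lower bound for $\frac12\Phi(\|x\|)+\frac12\Phi(\|y\|)-\Phi(\frac12\|x+y\|)$ over $x,y\in B(0,R)$ with $\|x-y\|\ge\eps.$ Test it on pairs which are almost extremal for $\delta_X,$ and on pairs lying on one ray from the origin. This gives, for $\eps\le a\le R,$
\[
\delta_R(\eps)\le\phi(R)R\,\delta_X(\eps/R),\qquad\delta_R(\eps)\le\tfrac\eps4\big(\phi_-(a)-\phi(a-\eps)\big).
\]
Consequently, for every choice of $\delta_R,$
\[
\delta_{\rm BK}(2\eps)\le2\delta(\eps),\qquad\delta_{\rm BK}(2\eps)\le\frac{\eps\,\phi(\eps)}{2\phi(R)}.
\]
By the first inequality, Corollary~\ref{cor:nonsmooth} contains the estimate of Theorem~\ref{thm:bk} up to absolute constants. By the second one, $\delta_{\rm BK}$ yields at best the exponent $1/s$ for $\phi(t)=t^{s-1},$ is exponentially small in $R$ for $\phi(t)=e^t-1,$ and yields no H\"older estimate for $\phi(t)=te^{-1/t}.$ In all three cases Corollary~\ref{cor:hoelder} gives the exponent $1/p,$ with a constant of order $R^{1-1/p},$ for every $p$-convex norm.
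\end{rem}

We now turn to lower bounds which hold for every equivalent norm, and we no longer assume uniform convexity. The next proposition provides a random segment along which all Lipschitz convex functions are nearly affine. It is essential that the segment does not depend on the function.

\begin{prop}\label{prop:flat}
Let $Y$ be superreflexive and $\eps\in(0,1].$ There are $Y$-valued random vectors $m,e$ on a finite probability space, with $\|m\|\le1$ and $\|e\|=\eps,$ such that
\[
\E\big[F(m+e)-F(m)-\ip{F'(m)}e\big]\le8\eps^{p_Y}
\]
for every convex $1$-Lipschitz $F\colon Y\to\rls$ and every selection $F'$ of $\partial F.$
\end{prop}
\begin{proof}
Write $p:=p_Y.$ The left-hand side never exceeds $2\eps,$ so we may assume $\eps^{1-p}>4.$ Call a martingale \emph{confined} if $d_j=0$ whenever $\|M_{j-1}\|>1.$ For $\sigma\in(0,1]$ let
\[
W_\sigma(M):=\sum_j\E\big[\|d_j\|\mathbf 1_{\{\|d_j\|\ge\sigma\}}\big],
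\]
and let $V(\sigma)$ be the least constant in $[1,\infty]$ such that $W_\sigma(M)\le V(\sigma)(1+\E\|M_n\|)$ for all confined martingales in $Y.$

\emph{Step 1: $V(\sigma\eta)\le4V(\sigma)V(\eta)$ for $\sigma,\eta\in(0,1].$} Let $M$ be confined. Put $T_0:=0,$ and let $T_{i+1}$ be the first $j>T_i$ with $\|M_j-M_{T_i}\|>\sigma,$ or $n$ if there is none. Then $Z_i:=M_{T_i},$ $0\le i\le n,$ is a confined martingale with $Z_n=M_n.$ Conditionally on the history up to time $T_i,$ the process $j\mapsto(M_{\min\{T_i+j,T_{i+1}\}}-Z_i)/\sigma$ is a confined martingale too. Applying the definition of $V(\eta)$ to it on the event $\{T_i<n\},$ and summing over $i,$ we get
\[
W_{\sigma\eta}(M)\le V(\eta)\,\E\sum_{i\colon T_i<n}\big(\sigma+\|Z_{i+1}-Z_i\|\big).
\]
On each path, all terms of the sum except possibly the last one have $\|Z_{i+1}-Z_i\|>\sigma.$ So the expectation is at most $2\sigma+2W_\sigma(Z)\le4V(\sigma)(1+\E\|M_n\|).$

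\emph{Step 2: $4V(\eps)\ge\eps^{1-p}.$} We may assume that $V(\eps)$ is finite and write $4V(\eps)=\eps^{1-r}$ with $r>1.$ It suffices to show that every $s>r$ satisfies $s\ge p.$ By Step 1, $4V(\eps^k)\le\eps^{k(1-r)}$ for all $k\ge1.$ A martingale with values in $B_Y$ is confined, and each of its nonzero increments has norm in $[\eps^k,2\eps^{k-1}]$ for some $k\ge1.$ For such a martingale we therefore have
\[
\sum_j\E\|d_j\|^s\le\sum_{k\ge1}(2\eps^{k-1})^{s-1}\cdot2V(\eps^k)<\infty,
\]
and the bound does not depend on the martingale. It follows that
\[
\psi(y):=\sup\Big\{\sum_j\E\|d_j\|^s\colon y+M_j\in B_Y\text{ for all }j\Big\}
\]
is a bounded even function on $B_Y.$ By joining two martingales through an initial step, we see that $\psi$ is concave and that
\begin{equation}\label{eq:psi}
\Delta_\psi(y,h)\le-2\|h\|^s\qquad\text{whenever }y\pm h\in B_Y.
\end{equation}
Fix $v\in S_Y.$ Summing \eqref{eq:psi} with $y=iv/k,$ $h=v/k$ and weights $k-|i|,$ $|i|<k,$ gives $\Delta_\psi(0,v)\le-2k^{2-s}$ for all $k.$ Thus $s\ge2.$

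We pass from $\psi$ to a norm by the level set argument of \cite{bghv} and \cite[Theorem 3.19]{bk}. The function $\chi(y):=\psi(0)-\psi(y)+\|y\|$ is convex, even and bounded on $B_Y,$ with $\chi(0)=0$ and $\chi\ge\|\cdot\|.$ Hence it is continuous in the open unit ball and $L$-Lipschitz on $B(0,\frac12)$ for some $L.$ The set $\{\chi\le\frac12\}\subset B(0,\frac12)$ is thus the unit ball of an equivalent norm $|\cdot|,$ and $\chi=\frac12$ on its unit sphere. Let $|y\pm h|\le1$ and write $y=|y|v$ with $|v|=1.$ By \eqref{eq:psi},
\[
\|h\|^s\le\chi(v)-\chi(y)\le L(1-|y|).
\]
So $|\cdot|$ is $s$-convex, and $s\ge p.$

\emph{Step 3.} Since $V(\eps)\ge\frac14\eps^{1-p}>1,$ there is a confined martingale with
\[
W:=W_\eps(M)\ge\tfrac18\eps^{1-p}(1+\E\|M_n\|).
\]
Give each pair $(j,\omega)$ with $\|d_j(\omega)\|\ge\eps$ the probability $\mathbb P(\omega)\|d_j(\omega)\|/W.$ On this probability space define $m:=M_{j-1}(\omega)\in B_Y$ and $e:=\eps d_j(\omega)/\|d_j(\omega)\|.$ Let $Q(y,h):=F(y+h)-F(y)-\ip{F'(y)}h.$ By convexity, $Q\ge0$ and $Q(y,ch)\ge cQ(y,h)$ for $c\ge1.$ Therefore
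\[
\frac W\eps\,\E Q(m,e)\le\sum_j\E Q(M_{j-1},d_j)=\E F(M_n)-F(0)\le\E\|M_n\|\le8\eps^{p-1}W.\qedhere
\]
\end{proof}

By duality, a convex function close to the norm has to be curved somewhere.

\begin{lem}\label{lem:curved}
Let $Y$ be superreflexive and let $G\colon Y\to\rls$ be convex and continuous, with $\big|G(k)-\|k\|\big|\le3$ for all $k\in Y.$ For each $\tau\in(0,1]$ there are $k,g\in Y$ with $\|k\|\le12,$ $\|g\|=\tau$ and $\Delta_G(k,g)\ge\tau^{q_Y}/832.$
\end{lem}
\begin{proof}
Let $q:=q_Y$ and $\sigma:=(\tau/208)^{q-1}.$ The function
\[
F(\xi):=\max_{\|k\|\le13}\big[\ip\xi k-2G(k)\big],\qquad\xi\in Y^*,
\]
is convex and $13$-Lipschitz, and a maximizer $k_\xi$ is a subgradient of $F$ at $\xi.$ We apply Proposition~\ref{prop:flat} to $Y^*,$ for which $p_{Y^*}=q/(q-1).$ It yields $\xi,\eta\in Y^*$ with $\|\xi\|\le1$ and $\|\eta\|=\sigma$ such that $k:=k_\xi$ satisfies
\[
F(\xi+\eta)-F(\xi)-\ip\eta k\le104\,\sigma^{q/(q-1)}=\tfrac12\sigma\tau.
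\]
From $-6\le-2G(0)\le\ip\xi k-2G(k)\le6-\|k\|$ we get $\|k\|\le12.$ Choose $g$ with $\|g\|=\tau$ and $\ip\eta g=\sigma\tau.$ Then
\[
F(\xi+\eta)\ge\ip{\xi+\eta}{k+g}-2G(k+g),\qquad F(\xi)\ge\ip\xi{k-g}-2G(k-g).
\]
Adding these inequalities and subtracting $2F(\xi)=2\ip\xi k-4G(k)$ gives
\[
F(\xi+\eta)-F(\xi)-\ip\eta k\ge\sigma\tau-2\Delta_G(k,g).
\]
Hence $\Delta_G(k,g)\ge\sigma\tau/4\ge\tau^q/832.$
\end{proof}

Applying the lemma to an average of the norm over the random segment brings a flat and a curved direction to the same point.

\begin{prop}\label{prop:line}
Let $X$ be superreflexive with $\dim X\ge2,$ let $\alpha:=q_X/p_X$ and $t\in(0,1].$ There are $u,v\in S_X,$ $u^*\in N(u),$ $v^*\in N(v)$ and $\ell\in\ker u^*\cap\ker v^*$ such that
\[
\|u-v\|\le t^\alpha,\qquad\|u-v-\ell\|\le t,\qquad\|\ell\|\ge2\cdot10^{-7}t^\alpha.
\]
\end{prop}
\begin{proof}
Fix $z\in S_X$ and $z^*\in N(z).$ The hyperplane $H:=\ker z^*$ has the indices $p:=p_X$ and $q:=q_X.$ Put $\tau:=t/8$ and $\eps:=\tau^\alpha/100.$ Since $p\ge2,$ we have $8\eps^p<\tau^q/832.$

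Let $m,e$ be given by Proposition~\ref{prop:flat} for $H$ and $\eps.$ Let $k,g\in H$ be given by Lemma~\ref{lem:curved} for the function $G:=\E\|z+m+\frac e2+\cdot\,\|$ on $H.$ Put $w:=z+k+m+\frac e2$ and $b:=\frac e4.$ For the function $F:=\|z+k+\cdot\,\|$ on $H$ we have
\[
\Delta(w,2b)=F(m+e)+F(m)-2F\big(m+\tfrac e2\big)\le F(m+e)-F(m)-\ip{F'(m)}e.
\]
Consequently,
\[
\E\Delta(w,2b)\le8\eps^p<\Delta_G(k,g)=\E\Delta(w,g).
\]
We fix an outcome for which $\Delta(w,2b)<\Delta(w,g).$

The four points $u_\pm:=w\pm g$ and $v_\pm:=w\pm b$ lie in $z+H,$ and their norms lie in $[1,15].$ Choose norming functionals $u_\pm^*,v_\pm^*,$ and let $\Theta$ be the largest of the four distances $\|u_i^*-v_j^*\|,$ $i,j\in\{+,-\}.$ Changing the signs of $g$ and $b$ if necessary, we may assume $\Theta=\|u_+^*-v_+^*\|.$ By \eqref{eq:second},
\[
0\le\ip{v_+^*-v_-^*}b<\ip{u_+^*-u_-^*}g\le2\tau\Theta,
\]
and in particular $\Theta>0.$ By \eqref{eq:mon} we have $\ip{u_+^*-v_-^*}{g+b}\ge0,$ whence $\ip{v_-^*-u_+^*}b\le\tau\Theta.$ It follows that
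\[
\ip{u_+^*-v_+^*}{u_+-v_+}=\ip{u_+^*-v_+^*}g+\ip{v_+^*-v_-^*}b+\ip{v_-^*-u_+^*}b\le4\tau\Theta.
\]
Let $u,v$ be the normalizations of $u_+,v_+,$ and let $u^*:=u_+^*,$ $v^*:=v_+^*.$ Then \eqref{eq:mon} gives
\begin{equation}\label{eq:D}
(1-\ip{u^*}v)+(1-\ip{v^*}u)=\ip{u^*-v^*}{u-v}\le4\tau\Theta.
\end{equation}

We have $\|u-v\|\le2\|g-b\|\le2\tau+\eps/2\le t^\alpha.$ For a lower bound, apply $z^*$ to the identity
\[
g-b=\|u_+\|(u-v)+(\|u_+\|-\|v_+\|)v.
\]
Since $\ip{z^*}v=1/\|v_+\|,$ we get $\big|\|u_+\|-\|v_+\|\big|\le225\|u-v\|.$ The identity now gives $\eps/4-\tau\le\|g-b\|\le240\|u-v\|.$ As $\eps\ge t^\alpha/800,$ we obtain
\begin{equation}\label{eq:far}
\|u-v\|\ge10^{-6}t^\alpha-t.
\end{equation}

A functional vanishing on $E:=\ker u^*\cap\ker v^*$ has the form $\zeta=\beta u^*+\gamma v^*,$ and it satisfies $\|\zeta\|\ge\frac12\Theta\max\{|\beta|,|\gamma|\}.$ For $\beta\gamma\le0$ this follows from \eqref{eq:theta}. For $\beta\gamma>0$ it follows by evaluating $\zeta$ at $u$ and $v,$ because $\ip{u^*}v,\ip{v^*}u\ge1-\|u-v\|\ge0$ and $\Theta\le2.$ Hence, by \eqref{eq:D},
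\[
|\ip\zeta{u-v}|\le4\tau\Theta\max\{|\beta|,|\gamma|\}\le8\tau\|\zeta\|=t\|\zeta\|.
\]
By the Hahn--Banach theorem and reflexivity there is $\ell\in E$ with $\|u-v-\ell\|\le t.$ By \eqref{eq:far}, $\|\ell\|+2t\ge10^{-6}t^\alpha.$ So either $\|\ell\|\ge2\cdot10^{-7}t^\alpha$ and we are done, or $t\ge2\cdot10^{-7}t^\alpha.$ In the latter case take instead $u=v=z,$ $u^*=v^*=z^*$ and any $\ell\in H$ of norm $t.$
\end{proof}

Our second main result is obtained by placing these configurations, for all scales, on one convex set. Note that metric projections onto closed convex sets are well defined in a reflexive space with a strictly convex norm.

\begin{thm}\label{thm:lower}
Let $X$ be a superreflexive space with a strictly convex norm. There are a closed convex set $C\subset B_X$ and $t_*>0$ such that for each $t\in(0,t_*]$ one can find $x,y\in B(0,2)$ with
\[
\|x-y\|\le t\qquad\text{and}\qquad\|P_C(x)-P_C(y)\|\ge10^{-7}\,t^{q_X/p_X}.
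\]
\end{thm}
\begin{proof}
Let $\alpha:=q_X/p_X.$ If $\dim X<\infty,$ then $\alpha=1$ and we take $C:=B_X.$ Otherwise put $t_n:=2^{-n}$ and $r_n:=1-3\sum_{j\ge n}t_j^\alpha,$ and choose $n_0$ with $r_{n_0}\ge0.$ All indices below are at least $n_0.$

We choose $u_n,v_n,u_n^*,v_n^*,\ell_n$ inductively. At step $n$ we apply Proposition~\ref{prop:line} with $t=t_n$ in the subspace $\bigcap_{k<n}(\ker u_k^*\cap\ker v_k^*),$ which has finite codimension, and extend the two functionals to $X$ without changing their norms. Then $\|\ell_n\|\le2t_n^\alpha.$ Let $C$ be the closed convex hull of all the points $r_nu_n$ and $r_nu_n+\ell_n.$ The two points of index $n$ have norm at most $r_n+2t_n^\alpha=r_{n+1}-t_n^\alpha,$ so $C\subset B_X.$

Let $\xi\in\{u_n^*,v_n^*\}.$ At both points of index $n$ it takes the value
\[
r_n\ip\xi{u_n}\ge r_n(1-t_n^\alpha)\ge\max\{0,r_n-t_n^\alpha\}.
\]
It vanishes at the points of index $k>n.$ At the points of index $k<n$ it is at most $r_{k+1}-t_k^\alpha\le r_n-t_n^\alpha.$ Thus $\xi$ attains its maximum over $C$ at both points of index $n.$ It follows that $x_n:=r_nu_n+u_n$ and $y_n:=r_nu_n+\ell_n+v_n$ are at distance $1$ from $C,$ and that
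\[
P_C(x_n)=r_nu_n,\qquad P_C(y_n)=r_nu_n+\ell_n.
\]
Moreover, $x_n,y_n\in B(0,2)$ and $\|x_n-y_n\|=\|u_n-v_n-\ell_n\|\le t_n.$ Given $t\le t_*:=t_{n_0},$ choose $n$ with $t/2<t_n\le t.$ Then $\|\ell_n\|\ge2\cdot10^{-7}t_n^\alpha\ge10^{-7}t^\alpha.$
\end{proof}

To approach this bound we need a norm which has both power types at once. Its existence was proved recently in \cite{fhbl}. For completeness we include a proof, which is the argument of that paper in dual form.

\begin{thm}[Fang, Hu, Bao, Liu]\label{thm:fhbl}
Let $1<q\le2\le p<\infty.$ If $X$ has an equivalent $p$-convex norm and an equivalent $q$-smooth norm, then it has an equivalent norm with both properties.
\end{thm}
\begin{proof}
Let $\|\cdot\|$ be $p$-convex. By \cite[Theorem 1]{xu} there is $c>0$ with $\Delta_{\|\cdot\|^p}(w,e)\ge c\|e\|^p$ for all $w,e.$ By \cite{pisier} there is $T$ with $\E\|M_n\|^q\le T\sum_j\E\|d_j\|^q$ for all martingales. Define
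\[
|x|^q:=\sup_M\Big[\E\|x+M_n\|^q-4T\sum_j\E\|d_j\|^q\Big].
\]
The bracket equals $\|x\|^q$ for $M=0,$ and it never exceeds $2\|x\|^q-2\E\|M_n\|^q.$ Since $|\cdot|^q$ is convex, even and $q$-homogeneous, $|\cdot|$ is an equivalent norm. Joining two martingales through an initial step $\pm g$ gives $\Delta_{|\cdot|^q}(x,g)\le8T\|g\|^q,$ so this norm is $q$-smooth.

For large $L$ the function $Lt^q-t^p$ is convex and nondecreasing on $[0,3].$ Hence $L\Delta_{\|\cdot\|^q}(w,e)\ge c\|e\|^p$ for $\|w\|\le2$ and $\|e\|\le1.$ Now let $|x\pm e|\le1.$ Only martingales with $\E\|M_n\|^q\le\frac12$ matter in the definition of $|x|,$ and for them $\|x+M_n\|\le2$ with probability at least $\frac12.$ Using a martingale which is almost optimal for $x$ also at $x\pm e,$ we obtain
\[
2-2|x|^q\ge\Delta_{|\cdot|^q}(x,e)\ge\frac c{2L}\|e\|^p.
\]
So $|\cdot|$ is $p$-convex.
\end{proof}

\begin{cor}\label{cor:exact}
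Let $X$ be superreflexive, and let $\Phi$ satisfy \eqref{eq:indices} for each $R,$ with $\mu,\nu$ depending on $R.$ Call $\alpha>0$ admissible if $X$ has an equivalent uniformly convex norm for which every mapping $\prox^\Phi_{\lam,f}$ is $\alpha$-H\"older on bounded sets. Then
\[
\sup\{\alpha\colon\alpha\text{ is admissible}\}=\frac{q_X}{p_X}.
\]
The supremum is attained if $p_X$ and $q_X$ are attained. Its value is the same if only metric projections are considered.
\end{cor}
\begin{proof}
Metric projections are proximal mappings, so Theorem~\ref{thm:lower} excludes every $\alpha>q_X/p_X.$ Conversely, let $p,q$ be as in Theorem~\ref{thm:fhbl} and equip $X$ with the norm it provides. By Theorem~\ref{thm:bk}, applied to a multiple of $f$ if $\lam>1,$ the quantity $\|x-Px\|$ is bounded on bounded sets. Corollary~\ref{cor:hoelder} then shows that $q/p$ is admissible.
\end{proof}

\begin{rem}
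Since $q_X>1,$ in every superreflexive space some renorming gives an exponent strictly larger than $1/p_X,$ and hence larger than any exponent available from \cite[Corollary 3.17]{bk}. For an infinite-dimensional space $L_r,$ $1<r<\infty,$ the indices are $q_X=\min\{r,2\}$ and $p_X=\max\{r,2\},$ and the usual norm attains both \cite[Section 1.e]{lt}. For $\Phi$ as in Corollary~\ref{cor:exact}, its proximal mappings are therefore H\"older on bounded sets with exponent $\min\{r/2,2/r\}.$ By Theorem~\ref{thm:lower}, no choice of a Young function and of an equivalent strictly convex norm increases this exponent.
\end{rem}

\end{document}
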